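# A short proof of Miyamoto's structure theorem for the supercritical Neumann problem in a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto determined the bifurcation diagram of the positive radial Neumann solutions of $\varepsilon^2\Delta U-U+U^p=0$ in a ball for $p>(N+2)/(N-2)$. We give a short proof of his full result, including the singular solutions, the oscillation of the branches, and the nondegenerate boundary layer. Only textbook facts about ordinary differential equations are assumed.

## 1. Introduction

Let $N\ge3$, $p>\frac{N+2}{N-2}$ and $f(u)=|u|^{p-1}u-u$, and let $B$ be the unit ball of $\mathbb R^N$. For $\lambda=\varepsilon^{-2}>0$ consider

$$U''+\frac{N-1}{r}U'+\lambda f(U)=0,\quad U>0\quad(0<r\le1),\qquad U'(1)=0.\tag{P}$$

A solution is *regular* if $U\in C^2[0,1]$ and $U'(0)=0$. The substitution $U(r)=u(\sqrt\lambda\,r)$ gives

$$u''+\frac{N-1}{s}u'+f(u)=0.\tag{1}$$

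Let $u(s,\gamma)$ be the solution of (1) with $u(0)=\gamma$ and $u'(0)=0$. Put

$$\theta=\frac2{p-1},\qquad L=\theta(N-2-\theta),\qquad A=L^{1/(p-1)}.$$

Let $p_{JL}=1+4/(N-4-2\sqrt{N-1})$ if $N\ge11$, and $p_{JL}=\infty$ otherwise. Let $0<\mu_1<\mu_2<\cdots\to\infty$ be the positive radial Neumann eigenvalues of $-\Delta$ in $B$. Finally, let

$$W(x)=\Big(\frac{p+1}2\Big)^{1/(p-1)}\Big(\cosh\frac{(p-1)x}2\Big)^{-\theta}$$

be the positive even homoclinic solution of $W''+f(W)=0$.

**Theorem 1 (singular solutions).**

(a) Equation (1) has a unique solution $u^*$ on $(0,\infty)$ with $s^\theta u^*(s)\to A$ as $s\to0$. It is positive and oscillates about $1$, and its critical points form a sequence $s_1^*<s_2^*<\cdots\to\infty$. Moreover, $u(\cdot,\gamma)\to u^*$ in $C^2_{\rm loc}(0,\infty)$ as $\gamma\to\infty$.

(b) For each $n\ge1$, problem (P) has exactly one solution $(\lambda,U)$ such that $U(r)\sim A(\sqrt\lambda\,r)^{-\theta}$ as $r\to0$ and $U-1$ has exactly $n$ zeros. It is given by $\lambda_n^*=(s_n^*)^2$ and $U_n^*(r)=u^*(s_n^*r)$, and $U_n^*\in H^1(B)$.

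**Theorem 2 (regular solutions).** The set of regular solutions of (P) is the union of the line $\{(\lambda,1)\}$ and of $C^\infty$ curves

$$\mathcal C_n=\{(\lambda_n(\gamma),U_n(\cdot,\gamma)):\gamma>0\},\qquad U_n(0,\gamma)=\gamma,\qquad n\ge1.$$

For $\gamma\ne1$, the function $U_n(\cdot,\gamma)-1$ has exactly $n$ zeros. Furthermore:

(i) $\lambda_n(1)=\mu_n/(p-1)$.

(ii) $\lambda_n(\gamma)\to\lambda_n^*$ as $\gamma\to\infty$.

(iii) If $p<p_{JL}$, then $\lambda_n(\gamma)-\lambda_n^*$ takes both signs for arbitrarily large $\gamma$.

(iv) $\lambda_n(\gamma)\to\infty$ as $\gamma\to0$.

(v) For small $\gamma$, the solution $U_1$ concentrates on the boundary and is nondegenerate. Precisely, there are $c,C>0$ independent of $\gamma$ such that, with $\varepsilon=\lambda_1(\gamma)^{-1/2}$,

$$\max_{0\le r\le1}\Big|U_1(r,\gamma)-W\Big(\frac{1-r}\varepsilon\Big)\Big|\le C\varepsilon,\tag{2}$$

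and $\varepsilon^2\Delta+f'(U_1)$ has no radial Neumann eigenvalue in $[-c,c]$. Also $\lambda_1'(\gamma)<0$.

(vi) $\lambda_1(\gamma)<\lambda_2(\gamma)<\cdots$ for every $\gamma>0$.

### Previous results

These theorems are due to Miyamoto [M, Theorems 1.1, A and B]. In (v) we have included the quantitative information of [M, §7]; see the Remark in §6. As in [M], nondegeneracy refers to radial functions.

Earlier, Ni [N] proved that $u(\cdot,\gamma)$ oscillates about $1$, and Chern, Chen, Chen and Tang [CCCT] obtained the singular solution for $p>p_{JL}$. The Dirichlet prototypes are due to Joseph and Lundgren [JL] and Merle and Peletier [MP].

Later, Miyamoto and Naito [MN] and Katayama and Miyamoto [KM] developed the local theory of the singular solution (existence, uniqueness and convergence) for much more general equations. Bonheure, Grumiau and Troestler [BGT] studied Neumann branches for general nonlinearities by bifurcation theory. Casteras and Földes [CF] used Miyamoto's results to study the dependence on $p$. I know of no complete proof of Theorem 2 other than that of [M].

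### What is new

The contribution is the proof. It makes four simplifications.

1. **No bifurcation theory, continuation argument or nonexistence theorem is used.** The number $\sqrt{\lambda_n(\gamma)}$ is defined directly, for all $\gamma>0$, as the $n$-th critical point of $(u-1)/(\gamma-1)$. The sign of one energy $H$ replaces both nonexistence theorems used in [M], for regular and for singular ground states.

2. **The singular solution needs no separate construction.** In [M] and [KM] it is built from a fixed point equation, and convergence to it is proved afterwards. Here the single inequality (7) gives existence and asymptotics, and it reduces convergence to a short uniqueness argument. There are no case distinctions.

3. **Oscillation needs no second blow-up argument.** It follows from the same linear equation (8) as uniqueness.

4. **The boundary layer needs no construction.** In [M] it is obtained from one-dimensional spectral results, an inverse estimate and a contraction in $W^{2,q}$, and is then identified with a part of $\mathcal C_1$. Here we estimate $U_1$ directly, using the monotonicity of $u'(s)/s$ away from the layer. One Wronskian gives nondegeneracy.

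Several ingredients are borrowed. The Emden–Fowler variables are classical. The energy $H$ is a Pohozaev-type function, used in [M] for positivity and a priori bounds. Rescaling to the Lane–Emden equation follows [MP, M]. Sturm comparison for $u-1$, counting intersections with $u^*$, and passing to a limit of eigenfunctions also appear in [M]. Uniqueness through a perturbed damped linear equation is a known device; see [KM, §3].

## 2. Two energies and three lemmas

We use the standard theory of the initial value problem. At $s=0$ it follows from the Volterra form

$$u'(s)=-s\int_0^1\sigma^{N-1}f(u(\sigma s))\,d\sigma,\qquad u(0)=\gamma.\tag{3}$$

Solutions are unique and depend continuously, in $C^1_{\rm loc}$, on initial data and parameters. They are smooth in $(s,\gamma)$ as long as they are positive. We also use two elementary facts.

**(S)** (Sturm.) If $\zeta''+P\zeta=0$ and $P\ge k^2>0$ on a closed interval of length $\pi/k$, then $\zeta$ has a zero in that interval.

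**(Z)** Suppose $g_j\to g$ in $C^1[\alpha,\beta]$ and all zeros of $g$ are simple and interior. Then for large $j$ the function $g_j$ has the same number of zeros as $g$, and these converge, in order, to the zeros of $g$.

The first energy is

$$E=\tfrac12u'^2+F(u),\qquad F(u)=\frac{|u|^{p+1}}{p+1}-\frac{u^2}2,\qquad E'=-\frac{N-1}su'^2\le0.$$

It shows that $u(\cdot,\gamma)$ exists on $[0,\infty)$, and that $u(\cdot,\gamma)\le\gamma$ if $\gamma>1$. Note that $F<0$ on $(0,W(0))$ and $F>0$ on $(W(0),\infty)$.

For the second energy, put $t=\log s$ and $y(t)=s^\theta u(s)$. Then (1) becomes

$$\ddot y+a\dot y+G'(y)=e^{2t}y,\qquad G(y)=\frac{|y|^{p+1}}{p+1}-\frac L2y^2,\qquad a=N-2-2\theta.\tag{4}$$

Supercriticality means exactly that $a>0$. The unique minimum point of $G$ on $[0,\infty)$ is $A$, and $G(A)<0$. Along solutions of (4),

$$H=\tfrac12\dot y^2+G(y)-\tfrac12e^{2t}y^2\qquad\text{satisfies}\qquad\dot H=-a\dot y^2-e^{2t}y^2.\tag{5}$$

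Finally, let $q(u)=f(u)/(u-1)$, with $q(1)=p-1$. This function is continuous and positive on $(0,\infty)$ and tends to $\infty$ as $u\to\infty$. If $u>0$ solves (1), then every multiple $w$ of $u-1$ solves

$$w''+\frac{N-1}sw'+q(u)w=0.\tag{6}$$

**Lemma 1.** For each $\delta>0$ there is $R_\delta$ with the following property. If $u$ solves (1) and $u\ge\delta$ on an open interval $I\subset(0,\infty)$ of length $R_\delta$, then $u'$ has a zero in $I$.

*Proof.* Choose $k>0$ with $q\ge2k^2$ on $[\delta,\infty)$. The function $\zeta=s^{(N-1)/2}(u-1)$ solves

$$\zeta''+\Big(q(u)-\frac{(N-1)(N-3)}{4s^2}\Big)\zeta=0.$$

The coefficient is at least $k^2$ at points of $I$ with $s\ge N/k$. Take $R_\delta=(N+3\pi)/k$. By (S), $u-1$ has two zeros in $I$, and Rolle's theorem applies. ∎

**Lemma 2.** Let $u$ solve (1) on $(0,\infty)$, with $u>0$ near $0$ and $H(-\infty)\le0$. Then $H<0$ and $u>0$ everywhere, and $u$ has arbitrarily large critical points.

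*Proof.* By (5), $H<0$. At a zero of $y$ we would have $H\ge0$, so $u>0$.

Suppose that $u'\ne0$ for all large $s$. Then $u$ is eventually monotone, and by Lemma 1 it must decrease to $0$. For $s\ge1$,

$$(L+s^2)s^{2\theta}u^2\ge-2H(\log s)\ge-2H(0)>0.$$

Since $N-1>1+\theta$, this gives $s^{N-1}u\ge c>0$ for $s\ge1$. Hence

$$(s^{N-1}u')'=s^{N-1}u\,(1-u^{p-1})\ge c/2$$

for large $s$. So $u'$ is eventually positive, a contradiction. ∎

**Lemma 3.** Let $u>0$, and let $w$ solve (6) on $(0,\infty)$. Suppose that $w>0>w'$ for small $s>0$, and that $w'$ has arbitrarily large zeros. Then the positive zeros of $w'$ are simple and form a sequence $s_1<s_2<\cdots\to\infty$. Moreover, $(-1)^nw(s_n)>0$, and $w$ has exactly $n$ zeros in $(0,s_n]$.

*Proof.* Where $w'=0$, we have $w\ne0$ by uniqueness, and $w''=-q(u)w$. So every critical point is a nondegenerate negative minimum or a nondegenerate positive maximum. These points cannot accumulate in $[0,\infty)$. They alternate, beginning with a minimum, and $w$ is strictly monotone on $(0,s_1)$ and between consecutive ones. ∎

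## 3. The branches, and parts (i), (iv), (vi)

Write $y_\gamma$ and $H_\gamma$ for the functions associated with $u(\cdot,\gamma)$, where $\gamma>0$. Both $y_\gamma$ and $\dot y_\gamma$ tend to $0$ as $t\to-\infty$. Thus $H_\gamma(-\infty)=0$, and Lemma 2 applies. In particular, $u(s,\gamma)$ is positive and smooth on $[0,\infty)\times(0,\infty)$.

Define

$$w(s,\gamma)=\int_0^1(\partial_\gamma u)\big(s,1+\sigma(\gamma-1)\big)\,d\sigma .$$

This smooth function equals $(u(s,\gamma)-1)/(\gamma-1)$ for $\gamma\ne1$. By continuity it solves (6) for every $\gamma>0$, with

$$w(0)=1,\qquad w'(0)=0,\qquad w''(0)=-q(\gamma)/N<0.$$

For $\gamma\ne1$, Lemma 2 shows that $w'$ has arbitrarily large zeros. For $\gamma=1$, equation (6) reads $\Delta w+(p-1)w=0$. By scaling, the positive zeros of $w'$ are then exactly the numbers $\sqrt{\mu_n/(p-1)}$.

Lemma 3 therefore defines $s_1(\gamma)<s_2(\gamma)<\cdots$ for every $\gamma>0$. Since $w''(0,\gamma)<0$, these points stay away from $0$, locally uniformly in $\gamma$. Each $s_n$ is thus continuous by (Z), and smooth by the implicit function theorem. Set

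$$\lambda_n(\gamma)=s_n(\gamma)^2,\qquad U_n(r,\gamma)=u(s_n(\gamma)r,\gamma).$$

Every regular solution of (P) has the form $u(\sqrt\lambda\,r,\gamma)$ with $\gamma>0$. Such a function satisfies the boundary condition exactly when $\gamma=1$ or $\sqrt\lambda=s_n(\gamma)$ for some $n$. This proves the description of the solution set, the zero count, (i) and (vi).

As $\gamma\to0$, we have $u(\cdot,\gamma)\to0$ locally uniformly on $[0,\infty)$. On the other hand, $u(s_1(\gamma),\gamma)>1$ for $\gamma<1$, by Lemma 3. Hence $s_1(\gamma)\to\infty$, which proves (iv).

## 4. Proof of Theorem 1

**The key inequality.** We claim that

$$\limsup_{\gamma\to\infty}H_\gamma(t)\le G(A)\qquad\text{for every }t\in\mathbb R.\tag{7}$$

The function $v_\gamma(s)=\gamma^{-1}u(\gamma^{-1/\theta}s,\gamma)$ is the regular radial solution of

$$\Delta v+|v|^{p-1}v=\gamma^{1-p}v,\qquad v(0)=1.$$

As $\gamma\to\infty$, it converges in $C^1_{\rm loc}$ to the solution $v_\infty$ of the same problem with right side $0$. With $\tau=\theta^{-1}\log\gamma$, this gives

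$$y_\gamma(\xi-\tau)=e^{\theta\xi}v_\gamma(e^\xi)\longrightarrow Y(\xi):=e^{\theta\xi}v_\infty(e^\xi)\qquad\text{in }C^1_{\rm loc}(\mathbb R).$$

The limit solves $\ddot Y+a\dot Y+G'(Y)=0$. Its energy $h=\frac12\dot Y^2+G(Y)$ satisfies $h(-\infty)=0$ and $\dot h=-a\dot Y^2$, and $Y,\dot Y>0$ near $-\infty$. So $h<0$, $Y>0$, and the orbit is bounded. By LaSalle's invariance principle, its $\omega$-limit set consists of equilibria with $Y\ge0$ and $h<0$. The only such equilibrium is $(A,0)$, so $h(+\infty)=G(A)$.

For fixed $t$ and $\xi$, we have $\xi-\tau<t$ when $\gamma$ is large. Therefore

$$H_\gamma(t)\le H_\gamma(\xi-\tau)\longrightarrow h(\xi).$$

Letting $\xi\to\infty$ proves (7).

**Existence.** For $t\le T$, the inequality $H_\gamma<0$ gives

$$\tfrac12\dot y_\gamma^2+\frac{y_\gamma^{p+1}}{p+1}\le\tfrac12(L+e^{2T})y_\gamma^2 .$$

Hence $y_\gamma$, $\dot y_\gamma$ and, by (4), $\ddot y_\gamma$ are bounded on $(-\infty,T]$, uniformly in $\gamma$. By Arzelà–Ascoli and (4), every sequence $\gamma_j\to\infty$ has a subsequence along which $y_\gamma$ converges in $C^2_{\rm loc}(\mathbb R)$. The limit $y_*\ge0$ solves (4) and is bounded on $(-\infty,0]$. By (7),

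$$\tfrac12\dot y_*^2+\big(G(y_*)-G(A)\big)\le\tfrac12e^{2t}y_*^2 .$$

Both terms on the left are nonnegative, and the right side tends to $0$ as $t\to-\infty$. Thus $(y_*,\dot y_*)\to(A,0)$ as $t\to-\infty$.

**Uniqueness and convergence.** If $y$ is another solution of (4), then $d=y_*-y$ solves

$$\ddot d+a\dot d+Qd=0,\qquad Q=\int_0^1G''(y+\sigma d)\,d\sigma-e^{2t}.\tag{8}$$

Suppose that $y$ is defined near $-\infty$ and tends to $A$ there. Then $Q\to b:=G''(A)=(p-1)L>0$. The function

$$V=\big(\dot d+\tfrac a2d\big)^2+\big(b+\tfrac{a^2}4\big)d^2$$

satisfies

$$\dot V=-a(\dot d^2+bd^2)+(b-Q)\,d\,(2\dot d+ad),$$

so $\dot V\le0$ near $-\infty$. Since $d\to0$, the mean value theorem gives $t_j\to-\infty$ with $\dot d(t_j)\to0$, and then $V(t_j)\to0$. Being nonnegative and nonincreasing, $V$ vanishes near $-\infty$. Hence $y=y_*$.

In particular all subsequential limits coincide, so $y_\gamma\to y_*$ in $C^2_{\rm loc}(\mathbb R)$.

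**Conclusion.** Put $u^*(s)=s^{-\theta}y_*(\log s)$. As $s\to0$,

$$u^*\sim As^{-\theta},\qquad (u^*)'\sim-\theta As^{-\theta-1}.$$

Lemma 2 applies to $u^*$, because $H(-\infty)=G(A)<0$. Lemma 3 then applies to $w=u^*-1$. This proves (a). It also shows that $(\lambda_n^*,U_n^*)$ solves (P) and that $U_n^*-1$ has exactly $n$ zeros. The asymptotics give $U_n^*\in H^1(B)$, since $s^{N-1}s^{-2\theta-2}=s^{a-1}$ is integrable at $0$.

Conversely, let $(\lambda,U)$ be as in (b). By the uniqueness just proved, $U(r)=u^*(\sqrt\lambda\,r)$. The boundary condition gives $\sqrt\lambda=s_m^*$ for some $m$, and the zero count gives $m=n$. ∎

## 5. The limit $\gamma\to\infty$: parts (ii) and (iii)

**Proof of (ii).** Fix $\eta\in(0,s_1^*)$ with $F(u^*(\eta))>0$. For large $\gamma$, the energy of $u(\cdot,\gamma)$ satisfies $E(\eta)>0$. At $s_1(\gamma)$ we have $u'=0$ and $0<u<1$, so $E<0$ there. Since $E$ is nonincreasing, $s_1(\gamma)>\eta$.

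Now apply (Z) to $u'(\cdot,\gamma)\to(u^*)'$ on $[\eta,\frac12(s_n^*+s_{n+1}^*)]$. It gives $s_n(\gamma)\to s_n^*$. ∎

**Proof of (iii).** Since $b=a+N-2$, we have

$$4b-a^2=4(N-1)-(a-2)^2,\qquad a-2=N-4-\frac4{p-1}>-2.$$

So $p<p_{JL}$ is equivalent to $b>a^2/4$. Choose $k>0$ and $t_0<\log s_n^*$ such that

$$G''(y_*)-e^{2t}-\frac{a^2}4\ge2k^2\qquad\text{for }t\le t_0.$$

Take $y=y_\gamma$ in (8). Then $\zeta=e^{at/2}d$ solves $\ddot\zeta+(Q-a^2/4)\zeta=0$. For any fixed $M$, the convergence $y_\gamma\to y_*$ gives $Q-a^2/4\ge k^2$ on $[t_0-M,t_0]$ when $\gamma$ is large. By (S), the number $Z(\gamma)$ of zeros in $(0,s_n^*)$ of

$$D(s,\gamma)=u^*(s)-u(s,\gamma)$$

tends to infinity as $\gamma\to\infty$.

By uniqueness, $D$ and $D'$ never vanish together. On the simply connected set $\{s>0,\ \gamma>1\}$ we may therefore write

$$D=\rho\sin\omega,\qquad D'=\rho\cos\omega,$$

with $\rho>0$ and $\omega$ continuous. Since $u(\cdot,\gamma)\le\gamma$, we have $D>0$ on the connected set $\{0<s<s_1^*,\ 1<\gamma<u^*(s)\}$. Normalize $\omega$ to lie in $(0,\pi)$ there. For each $\gamma>1$, this set contains $(s,\gamma)$ for all small $s$.

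At each zero of $D$ we have $\partial_s\omega=1$, so $\omega$ crosses multiples of $\pi$ only upwards. Hence

$$\omega(s_n^*,\gamma)\ge\pi Z(\gamma)\to\infty .$$

Because $(u^*)'(s_n^*)=0$, we have $u'(s_n^*,\gamma)=-(\rho\cos\omega)(s_n^*,\gamma)$. By the continuity of $\omega$, this takes both signs for arbitrarily large $\gamma$.

Finally, the mean value theorem gives

$$u'(s_n^*,\gamma)=u''(\xi_\gamma,\gamma)\,\big(s_n^*-s_n(\gamma)\big)$$

with $\xi_\gamma$ between $s_n^*$ and $s_n(\gamma)$. By (ii) and Theorem 1(a), $u''(\xi_\gamma,\gamma)\to(u^*)''(s_n^*)$, which is nonzero by Lemma 3. So $s_n(\gamma)-s_n^*$ also takes both signs for arbitrarily large $\gamma$. ∎

## 6. The limit $\gamma\to0$: part (v)

Let $\gamma<1$, $u=u(\cdot,\gamma)$ and $S=s_1(\gamma)=1/\varepsilon$. All constants below are independent of $\gamma$. By Lemma 3, $u'>0$ on $(0,S)$ and $u(S)>1$. From $E\le F(\gamma)<0$ we get

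$$0\le u'\le u\le W(0)\qquad\text{on }[0,S].$$

Fix $\delta>0$ with $f'\le-\frac12$ on $[0,\delta]$. Then fix $R\ge R_\delta$ with $W(R)\le\delta$. By (iv) we may assume $S\ge2R$. Since $u'>0$ on $(0,S)$, Lemma 1 forces

$$u<\delta\qquad\text{on }[0,S-R].\tag{9}$$

**The profile.** By (9), $-f(u(s))$ is increasing on $[0,S-R]$. By (3), so is $u'(s)/s$. On $[S-R,S]$ we have $u'/s\le2W(0)\varepsilon$. Therefore

$$0\le\frac{u'(s)}s\le2W(0)\,\varepsilon\qquad\text{on all of }(0,S].\tag{10}$$

As $s\to0$, $u'/s\to-f(\gamma)/N\ge\gamma/(2N)$. So $\gamma=O(\varepsilon)$, and

$$F(u(S))=E(S)=F(\gamma)-(N-1)\int_0^S\frac{u'}s\,u'\,ds=O(\varepsilon).$$

The only zero of $F$ in $[1,W(0)]$ is the simple zero $W(0)$. Hence $u(S)=W(0)+O(\varepsilon)$.

Let $z(x)=u(S-x)-W(x)$ for $0\le x\le S$. By (1), (10) and the exponential decay of $W$,

$$z''=m(x)z+O(\varepsilon),\qquad z'(0)=0,\qquad z(0)=O(\varepsilon),\qquad z(S)=O(\varepsilon).$$

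Here $m=-\int_0^1f'(W+\sigma z)\,d\sigma$ is uniformly bounded. By (9) and the choice of $R$, we have $m\ge\frac12$ on $[R,S]$.

Gronwall's inequality gives $z=O(\varepsilon)$ on $[0,R]$. On $[R,S]$, the maximum of $|z|$ is attained either at an endpoint or at a point where $zz''\le0$. In both cases it is $O(\varepsilon)$. This proves (2).

**Nondegeneracy.** Suppose the claim fails. Then along a sequence $\gamma\to0$ there are $\kappa\to0$ and $\phi\not\equiv0$ with

$$\phi''+\frac{N-1}s\phi'+f'(u)\phi=\kappa\phi,\qquad\phi'(0)=\phi'(S)=0.$$

By uniqueness $\phi(S)\neq0$, so we normalize $\phi(S)=1$. By (2) and continuous dependence, $\phi(S-x)$ converges locally uniformly on $[0,\infty)$ to the solution $\psi$ of

$$\psi''+f'(W)\psi=0,\qquad\psi(0)=1,\qquad\psi'(0)=0.$$

When $|\kappa|\le\frac12$, (9) gives

$$(s^{N-1}\phi\phi')'=s^{N-1}\big(\phi'^2+(\kappa-f'(u))\phi^2\big)\ge0\qquad\text{on }[0,S-R].$$

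So $\phi^2$ is nondecreasing there, and in the limit $|\psi|\le|\psi(R)|$ on $[R,\infty)$. Thus $\psi$ and $\psi''$ are bounded, and hence so is $\psi'$.

The function $W'$ solves the same linear equation as $\psi$, so the Wronskian $W''\psi-W'\psi'$ is constant. It tends to $0$ as $x\to\infty$. At $x=0$ it equals $W''(0)\ne0$. This is a contradiction.

**Monotonicity.** If $s_1'(\gamma)=0$, then differentiating $u'(s_1(\gamma),\gamma)=0$ shows that $\phi=\partial_\gamma u$ is a Neumann eigenfunction with $\kappa=0$. So $s_1'\ne0$ on some interval $(0,\gamma_0)$, and (iv) forces $s_1'<0$ there. This completes the proof of Theorem 2. ∎

**Remark.** In [M, §7], $U_1$ is compared with the increasing positive Neumann solution $w_\varepsilon$ of $\varepsilon^2w''+f(w)=0$ on $[0,1]$. The proofs of Lemma 1 and of (2) apply unchanged with $N=1$, so $w_\varepsilon$ also satisfies (2). This recovers the estimate $\|U_1-w_\varepsilon\|_\infty=O(\varepsilon)$ of [M].

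The consequences drawn in [M] now follow at once.

**Corollary.** Problem (P) has no nonconstant regular solution for small $\lambda$, and no nonconstant decreasing regular solution for large $\lambda$. If $p<p_{JL}$, then each $\mathcal C_n$ has infinitely many turning points, and (P) has infinitely many regular solutions at $\lambda=\lambda_n^*$.

*Proof.* By continuity, (ii) and (iv), $\inf\lambda_1>0$. With (vi), this gives the first claim. By Lemma 3, the nonconstant decreasing solutions are those with $n=1$ and $\gamma>1$, and $\lambda_1$ is bounded on $[1,\infty)$ by (ii). The last claim follows from (iii). ∎
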